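\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\newcommand{\N}{\mathscr{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\PR}{\mathrm{Pr}_1}

\begin{document}

\title[On normality points]{On normality points of \v{C}ech--Stone compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logunov asked whether $\beta X\setminus\{p\}$ is non-normal whenever $X$ is a realcompact space without isolated points and $p\in\beta X\setminus X$. We show in ZFC that the answer is negative, even for locally compact $\sigma$-compact $X$. The points $p$ with $\beta X\setminus\{p\}$ normal can even be dense in the remainder of such a space.
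\end{abstract}

\maketitle

\section{introduction}

Let $X$ be a Tychonoff space and let $X^*=\beta X\setminus X$. We study the set $\N(X)$ of \emph{normality points}, that is, of those $p\in X^*$ for which $\beta X\setminus\{p\}$ is normal. Whether $\N(\omega)$ is empty is an old problem, see \cite[Questions 13 and 14]{hart-vanmill}. It is empty under CH, and by Be\v{s}lagi\'c and van Douwen \cite{beslagic-vandouwen}, GCH implies $\N(X)=\emptyset$ for all discrete $X$. For \emph{crowded} spaces, those without isolated points, there are general results in ZFC. Logunov \cite{logunov1} and Terasawa \cite{terasawa} proved independently that $\N(X)=\emptyset$ for every crowded metrizable $X$, and Logunov \cite{logunov2} extended this to a class of spaces containing the Sorgenfrey line. Fleissner and Yengulalp \cite{fleissner-yengulalp} showed, under GCH and further hypotheses, that for crowded metrizable $X$ even $X^*\setminus\{p\}$ is not normal.

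The long ray shows that a crowded space may have a normality point. In the introduction of \cite{logunov1}, Logunov asked whether realcompactness rules this out, and suggested that it probably does:
\begin{center}
\emph{Is $\N(X)=\emptyset$ for every crowded realcompact space $X$?}
\end{center}
We answer this question negatively. Our main results, all theorems of ZFC, are these:
\begin{itemize}
\item There are a crowded, locally compact, $\sigma$-compact space $X$ and a point $p\in X^*$ such that $\beta X\setminus\{p\}$ and $X^*\setminus\{p\}$ are both normal. The space $X$ is a countable sum of uniform Eberlein compacta (Corollary \ref{cor:example}).
\item Every paracompact realcompact space $B$ is the image of some space $X$ under a perfect map whose extension sends $\N(X)$ onto $B^*$. If $B$ is crowded, so is $X$ (Theorem \ref{thm:global}).
\item There is a crowded compact space $K$ such that $\N(\omega\times K)$ is dense in $(\omega\times K)^*$ (Theorem \ref{thm:dense}).
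\end{itemize}
So the theorem of Logunov and Terasawa already fails for perfect preimages of the real line. Our examples are built inside large Cantor cubes, and they do not decide the problem for $\omega$.

The rest of this section fixes notation. All spaces are Tychonoff, and $\bar f$ denotes the \v{C}ech--Stone extension of a continuous map $f$. We identify the Cantor cube $2^\lambda$ with the power set of $\lambda$. If $P$ is normal and $X,X'\subseteq P$ are closed, then $\beta X=\cl_{\beta P}X$ and $\cl_{\beta P}X\cap\cl_{\beta P}X'=\cl_{\beta P}(X\cap X')$. For these and the other standard facts used below see \cite{engelking}.

\begin{definition}
Let $K$ be compact and $p\in K$.

$(a)$ A closed set $W\subseteq K$ \emph{accumulates at} $p$ if $p\in\cl(W\setminus\{p\})$.

$(b)$ $p$ is a \emph{butterfly point} of $K$ if $W_0\cap W_1=\{p\}$ for some closed sets $W_0,W_1$ which accumulate at $p$.
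\end{definition}

\begin{remark}\label{rem:butterfly}
$(a)$ A point $p\in X^*$ belongs to $\N(X)$ iff it is not a butterfly point of $\beta X$. Indeed, $p$ is not a butterfly point iff disjoint closed subsets of $\beta X\setminus\{p\}$ have disjoint closures in $\beta X$. As $\beta(\beta X\setminus\{p\})=\beta X$, this is equivalent to the normality of $\beta X\setminus\{p\}$.

$(b)$ If $C\subseteq X$ is clopen, then $\cl_{\beta X}C=\beta C$ is clopen in $\beta X$. So by $(a)$ we have $\N(C)=\N(X)\cap\cl_{\beta X}C$.

$(c)$ If $X$ is locally compact, then $X^*$ is closed in $\beta X$. So $X^*\setminus\{p\}$ is normal for every $p\in\N(X)$.
\end{remark}

Recall that a point $z\in\beta B$ lies outside the Hewitt realcompactification $\upsilon B$ iff some continuous $h:B\to[1,\infty)$ tends to infinity at $z$. The space $B$ is realcompact iff $\upsilon B=B$, and every $\sigma$-compact space is realcompact.

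We also need the following colouring principle of Shelah.

\begin{definition}
$\PR(\lambda,\lambda,\lambda,\theta)$ asserts that there is $c:[\lambda]^2\to\lambda$ with the following property. If $\mathcal A$ is a family of $\lambda$ pairwise disjoint non-empty subsets of $\lambda$, each of size less than $\theta$, and $\xi<\lambda$, then there are $a,b\in\mathcal A$ such that $\sup a<\min b$ and $c(\alpha,\beta)=\xi$ for all $\alpha\in a$ and $\beta\in b$.
\end{definition}

\begin{theorem}[Rinot \cite{rinot}]\label{thm:rinot}
Suppose that $\theta$ and $\lambda$ are regular, $\theta^+<\lambda$, and $\{\delta<\lambda:\cf(\delta)\geq\theta\}$ has a non-reflecting stationary subset. Then $\PR(\lambda,\lambda,\lambda,\theta)$ holds.
\end{theorem}

\begin{remark}\label{rem:lambda}
Let $\kappa$ be infinite and $\lambda=(2^\kappa)^{++}$. Then $|\alpha|^\kappa<\lambda$ for all $\alpha<\lambda$. The ordinals of cofinality $(2^\kappa)^+$ form a non-reflecting stationary subset of $\lambda$, so $\PR(\lambda,\lambda,\lambda,\kappa^+)$ holds. If one is content with $\lambda=(2^\kappa)^{+++}$, it suffices to quote Shelah's earlier theorem \cite{shelah} that $\PR(\theta^{++},\theta^{++},\theta^{++},\theta)$ holds for every regular $\theta$.
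\end{remark}

Strong colourings were used by Juh\'asz and Shelah \cite{juhasz-shelah} to construct $\kappa$-bounded spaces with special points. In our construction the colours are neighbourhoods of the intended normality point.

\section{on ultrafilters on finite sets of ordinals}

Here we define a coherent sequence of ultrafilters by iterated sums, and show that it is closed under a form of diagonal intersection. Fix a set $B$, an ultrafilter $\U$ on $B$ and an infinite cardinal $\lambda$. Let $Q=B\times[\lambda]^{<\omega}$. For $(x,I)\in B\times2^\lambda$ put
\[
r_\alpha(x,I)=(x,I\cap\alpha)\quad(\alpha\leq\lambda),\qquad
e_\alpha(x,I)=(x,I\cup\{\alpha\})\quad(\alpha<\lambda).
\]

\begin{definition}\label{def:U}
For $0<\gamma\leq\lambda$ fix an ultrafilter $D_\gamma$ on $\gamma$ which contains $[\alpha,\gamma)$ for every $\alpha<\gamma$. (It is principal if $\gamma$ is a successor.) Define ultrafilters $\U_\gamma$ on $Q$, for $\gamma\leq\lambda$, by recursion:

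$(a)$ $A\in\U_0$ iff $\{x\in B:(x,\emptyset)\in A\}\in\U$.

$(b)$ For $\gamma>0$, $A\in\U_\gamma$ iff $\{\alpha<\gamma:Q\cap e_\alpha^{-1}[A]\in\U_\alpha\}\in D_\gamma$.
\end{definition}

In the rest of this section, preimages are taken in $Q$.

\begin{lemma}\label{lem:coherent}
Let $\gamma\leq\lambda$. Then:

$(a)$ $B\times[\gamma]^{<\omega}\in\U_\gamma$.

$(b)$ If $\alpha<\gamma$, then $\{(x,I)\in Q:\alpha\in I\}\in\U_\gamma$.

$(c)$ If $\alpha\leq\gamma$ and $A\subseteq Q$, then $A\in\U_\alpha$ iff $r_\alpha^{-1}[A]\in\U_\gamma$.
\end{lemma}

\begin{proof}
All three clauses are proved by induction on $\gamma$.

$(a)$ This is clear for $\gamma=0$. If $\alpha<\gamma$, then $e_\alpha$ maps $B\times[\alpha]^{<\omega}$ into $B\times[\gamma]^{<\omega}$.

$(b)$ Call the set $A$. We have $e_\alpha^{-1}[A]=Q\in\U_\alpha$, and if $\alpha<\beta<\gamma$, then $e_\beta^{-1}[A]=A\in\U_\beta$. Now use $[\alpha,\gamma)\in D_\gamma$.

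$(c)$ The case $\alpha=\gamma$ follows from $(a)$. If $\alpha\leq\beta<\gamma$, then $r_\alpha\circ e_\beta=r_\alpha$. So $e_\beta^{-1}[r_\alpha^{-1}[A]]=r_\alpha^{-1}[A]$, and by the induction hypothesis this set is in $\U_\beta$ iff $A\in\U_\alpha$. Again use $[\alpha,\gamma)\in D_\gamma$.
\end{proof}

The next lemma says that each pair $\alpha<\beta$ of elements of $I$ may impose a requirement of its own on $(x,I\cap\alpha)$.

\begin{lemma}\label{lem:diagonal}
Suppose that:
\begin{itemize}
\item[$(a)$] $h:B\to[1,\infty)$ and $\{x:h(x)>n\}\in\U$ for all $n<\omega$,
\item[$(b)$] $A_{\alpha,\beta}\in\U_\alpha$ for all $\alpha<\beta<\lambda$.
\end{itemize}
Then the set
\[
G=\{(x,I)\in Q:|I|<h(x)\text{ and }(x,I\cap\alpha)\in A_{\alpha,\beta}\text{ for all }\alpha<\beta\text{ in }I\}
\]
belongs to $\U_\gamma$ for every $\gamma\leq\lambda$.
\end{lemma}

\begin{proof}
For $\gamma\leq\lambda$ and finite $J\subseteq\lambda\setminus\gamma$, let $G(\gamma,J)$ be the set of all $(x,I)\in B\times[\gamma]^{<\omega}$ such that:
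\begin{itemize}
\item $|I|+|J|<h(x)$,
\item $(x,I\cap\alpha)\in A_{\alpha,\beta}$ whenever $\alpha\in I$, $\beta\in I\cup J$ and $\alpha<\beta$.
\end{itemize}
As $G(\gamma,\emptyset)\subseteq G$, it is enough to prove, by induction on $\gamma$, that $G(\gamma,J)\in\U_\gamma$ for all such $J$.

For $\gamma=0$ this is assumption $(a)$. Let $\gamma>0$ and $\alpha<\gamma$. By the induction hypothesis and $(b)$, the set
\[
H=G(\alpha,J\cup\{\alpha\})\cap\bigcap_{\beta\in J}A_{\alpha,\beta}
\]
is in $\U_\alpha$. If $(x,I)\in H$, then $(x,I\cup\{\alpha\})\in G(\gamma,J)$. Indeed, the bound on the size and the requirements for pairs whose smaller element is in $I$ hold because $(x,I)\in G(\alpha,J\cup\{\alpha\})$. The remaining pairs are $(\alpha,\beta)$ with $\beta\in J$, and they require that $(x,I)\in A_{\alpha,\beta}$. Thus $e_\alpha^{-1}[G(\gamma,J)]\in\U_\alpha$ for every $\alpha<\gamma$, and so $G(\gamma,J)\in\U_\gamma$.
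\end{proof}

\section{on $\N(X)$ being non-empty}

This section contains the main construction. The point $p$ will be the limit of $\U_\lambda$. We use the colouring to cut out a closed set $X\subseteq B\times2^\lambda$ so that every other point of $\beta X$ is fixed by some $\bar r_\gamma$ with $\gamma<\lambda$. Closed sets accumulating at $p$ then behave like closed unbounded subsets of $\lambda$, so any two of them meet.

\begin{theorem}\label{thm:main}
Suppose that:
\begin{itemize}
\item[$(a)$] $B$ is paracompact and has a dense subset of size at most $\kappa$, where $\kappa$ is infinite,
\item[$(b)$] $\U$ is an ultrafilter on the set $B$, with limit $z\in\beta B$,
\item[$(c)$] $h:B\to[1,\infty)$ is continuous and $\{x:h(x)>n\}\in\U$ for all $n<\omega$,
\item[$(d)$] $\lambda>\kappa^+$ is regular and $|\alpha|^\kappa<\lambda$ for all $\alpha<\lambda$,
\item[$(e)$] $\PR(\lambda,\lambda,\lambda,\kappa^+)$ holds.
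\end{itemize}
Then there are a closed set $X\subseteq B\times2^\lambda$ and points $p_\gamma\in X^*$, for $\gamma\leq\lambda$, with the following properties, where $p=p_\lambda$ and $\pi$ is the projection to $B$:
\begin{itemize}
\item[$(\alpha)$] $B\times\{\emptyset\}\subseteq X\subseteq\{(x,I):|I|\leq h(x)\}$, and $\bar\pi(p_\gamma)=z$ for all $\gamma\leq\lambda$.
\item[$(\beta)$] If $B$ is crowded, then so is $X$. If the set of non-isolated points of $B$ is in $\U$, then each $p_\gamma$ is in the closure of the set of non-isolated points of $X$.
\item[$(\gamma)$] $p_\gamma$ is in the closure of $\{(x,I)\in X:\alpha\in I\}$ iff $\alpha<\gamma$. In particular the points $p_\gamma$ are distinct.
\item[$(\delta)$] For every closed $W\subseteq\beta X$ accumulating at $p$ there is a club $C\subseteq\lambda$ such that $p_\delta\in W$ for all $\delta\in C$ with $\cf(\delta)>\kappa$.
\item[$(\epsilon)$] $p\in\N(X)$.
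\end{itemize}
\end{theorem}

\begin{proof}
Let $P=B\times2^\lambda$. It is paracompact, hence normal. The maps $r_\alpha:P\to P$ are continuous, and $r_\alpha\circ r_\gamma=r_\gamma\circ r_\alpha=r_\alpha$ for $\alpha\leq\gamma$. Take $\U_\gamma$ from Definition \ref{def:U}, and let $p_\gamma$ be its limit in $\beta P$. By Lemma \ref{lem:coherent}$(c)$,
\begin{equation}\label{eq:proj}
\bar r_\alpha(p_\gamma)=p_\alpha\qquad\text{for }\alpha\leq\gamma\leq\lambda.
\end{equation}
Since $\pi\circ r_0=\pi$, we get $\bar\pi(p_\gamma)=\bar\pi(p_0)=z$. By $(c)$ we have $z\notin B$, and so $p_\gamma\notin P$.

Call $a\subseteq\lambda$ a \emph{support} of a function $f$ on $P$ if $f(x,I)=f(x,I\cap a)$ for all $(x,I)\in P$. Let $\F$ be the set of all continuous $f:P\to[0,1]$ with $\bar f(p)=0$. For $\alpha<\lambda$ let
\[
\F_\alpha=\{f\in\F:f=f\circ r_\alpha\}.
\]
These sets increase with $\alpha$, and each of them contains the zero function.

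\begin{claim}\label{claim:support}
Every continuous $f:P\to[0,1]$ has a support of size at most $\kappa$. Moreover, $\F=\bigcup_{\alpha<\lambda}\F_\alpha$, and $|\F_\alpha|<\lambda$ for all $\alpha<\lambda$.
\end{claim}

\begin{proof}
Let $B_0\subseteq B$ be dense of size at most $\kappa$. For each $x\in B_0$, the function $f(x,\cdot)$ on $2^\lambda$ depends on countably many coordinates. Let $a$ be the set of all these coordinates. The equation $f(x,I)=f(x,I\cap a)$ holds on $B_0\times2^\lambda$, hence everywhere.

Such a set $a$ is bounded in $\lambda$, so every member of $\F$ is in some $\F_\alpha$. If $f\in\F_\alpha$, then $a\cap\alpha$ is also a support of $f$. By $(d)$ there are fewer than $\lambda$ subsets of $\alpha$ of size at most $\kappa$. Each of them, say $a'$, supports at most $2^\kappa<\lambda$ continuous functions, because $B\times2^{a'}$ has a dense subset of size at most $\kappa$.
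\end{proof}

In particular $|\F|\leq\lambda$. Compose a colouring witnessing $(e)$ with a map from $\lambda$ onto $\F$, and call the result $d:[\lambda]^2\to\F$. For $\alpha<\beta<\lambda$ put
\[
f_{\alpha,\beta}=
\begin{cases}
d(\alpha,\beta)&\text{if }d(\alpha,\beta)\in\F_\alpha,\\
0&\text{otherwise.}
\end{cases}
\]
So $f_{\alpha,\beta}\in\F_\alpha$ in both cases. Define
\[
G=\{(x,I)\in Q:|I|<h(x)\text{ and }f_{\alpha,\beta}(x,I)<\tfrac12\text{ for all }\alpha<\beta\text{ in }I\},
\]
and let $X=\cl_PG$. We identify $\beta X$ with $\cl_{\beta P}X$. The set $\{(x,I):|I|>h(x)\}$ and the sets $\{(x,I):\alpha,\beta\in I,\ f_{\alpha,\beta}(x,I)>\frac12\}$ are open in $P$ and miss $G$. Hence every $(x,I)\in X$ satisfies $|I|\leq h(x)$ and
\begin{equation}\label{eq:rule}
f_{\alpha,\beta}(x,I)\leq\tfrac12\qquad\text{for all }\alpha<\beta\text{ in }I.
\end{equation}

\begin{claim}\label{claim:basic}
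For each $\gamma\leq\lambda$ we have $p_\gamma\in X^*$, and clauses $(\alpha)$--$(\gamma)$ hold.
\end{claim}

\begin{proof}
As $f_{\alpha,\beta}=f_{\alpha,\beta}\circ r_\alpha$, equation \eqref{eq:proj} gives $\bar f_{\alpha,\beta}(p_\alpha)=\bar f_{\alpha,\beta}(p)=0$. So the set $A_{\alpha,\beta}=\{w\in Q:f_{\alpha,\beta}(w)<\frac12\}$ is in $\U_\alpha$. Also $f_{\alpha,\beta}(x,I)=f_{\alpha,\beta}(x,I\cap\alpha)$, so $G$ is the set obtained from these $A_{\alpha,\beta}$ in Lemma \ref{lem:diagonal}. Therefore $G\in\U_\gamma$, and $p_\gamma\in X^*$.

We have $B\times\{\emptyset\}\subseteq G$, and the rest of $(\alpha)$ was checked above.

For each finite $I$ the set $\{x:(x,I)\in G\}$ is open in $B$. So if $(x,I)\in G$ and $x$ is not isolated in $B$, then $(x,I)$ is not isolated in $G$. This gives the first part of $(\beta)$. For the second part, note that if $B'\in\U$, then $G\cap(B'\times[\lambda]^{<\omega})\in\U_\gamma$, by Lemma \ref{lem:coherent}$(c)$ with $\alpha=0$.

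Finally $\{(x,I)\in X:\alpha\in I\}$ is clopen in $X$, so $(\gamma)$ follows from clauses $(a)$ and $(b)$ of Lemma \ref{lem:coherent}.
\end{proof}

The colouring is used only in the next claim.

\begin{claim}\label{claim:bounded}
For every $y\in\beta X\setminus\{p\}$ there is $\gamma<\lambda$ such that $\bar r_\delta(y)=y$ for all $\delta\in[\gamma,\lambda)$.
\end{claim}

\begin{proof}
Since $r_\delta\circ r_\gamma=r_\gamma$ for $\delta\geq\gamma$, it suffices to find one $\gamma<\lambda$ with $\bar r_\gamma(y)=y$. Assume there is none.

For each $\gamma<\lambda$ choose a continuous $g_\gamma:P\to[0,1]$ with $\bar g_\gamma(y)=1$ and $\bar g_\gamma(\bar r_\gamma(y))=0$. Let $b_\gamma$ be a support of $g_\gamma$ of size at most $\kappa$, and put
\[
a_\gamma=b_\gamma\setminus\gamma,\qquad
V_\gamma=\{w\in\beta P:\bar g_\gamma(w)>\bar g_\gamma(\bar r_\gamma(w))\}.
\]
Then $V_\gamma$ is an open neighbourhood of $y$. If $I\cap a_\gamma=\emptyset$, then $I\cap b_\gamma=I\cap\gamma\cap b_\gamma$, and so $g_\gamma(x,I)=g_\gamma(x,I\cap\gamma)$. Hence
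\begin{equation}\label{eq:meets}
(x,I)\in V_\gamma\cap P\ \Longrightarrow\ I\cap a_\gamma\neq\emptyset.
\end{equation}
In particular $a_\gamma\neq\emptyset$.

As $y\neq p$, there is $f\in\F$ with $\bar f(y)=1$. Fix $\gamma_*<\lambda$ with $f\in\F_{\gamma_*}$. Each $a_\gamma$ is a bounded subset of $\lambda\setminus\gamma$, so there is $\Gamma\subseteq\lambda\setminus\gamma_*$ of size $\lambda$ such that the sets $a_\gamma$, $\gamma\in\Gamma$, are pairwise disjoint. By the choice of $d$ there are $\gamma,\gamma'\in\Gamma$ such that $\sup a_\gamma<\min a_{\gamma'}$ and $d(\alpha,\beta)=f$ for all $\alpha\in a_\gamma$ and $\beta\in a_{\gamma'}$. For such $\alpha,\beta$ we have $\alpha\geq\gamma_*$, so $f\in\F_\alpha$ and $f_{\alpha,\beta}=f$.

The set $V_\gamma\cap V_{\gamma'}\cap\{w:\bar f(w)>\frac12\}$ is a neighbourhood of $y$, so it contains a point $(x,I)\in X$. By \eqref{eq:meets} there are $\alpha\in I\cap a_\gamma$ and $\beta\in I\cap a_{\gamma'}$. Then $f_{\alpha,\beta}(x,I)=f(x,I)>\frac12$, contrary to \eqref{eq:rule}.
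\end{proof}

\begin{claim}\label{claim:club}
Clause $(\delta)$ holds.
\end{claim}

\begin{proof}
Let $W\subseteq\beta X$ be closed and accumulate at $p$. For each $f\in\F$ choose $y_f\in W\setminus\{p\}$ with $\bar f(y_f)<\frac12$, and let $\gamma_f<\lambda$ be given by Claim \ref{claim:bounded} for $y_f$. Since $|\F_\alpha|<\lambda$ for all $\alpha<\lambda$, the set
\[
C=\{\delta<\lambda:\gamma_f<\delta\text{ for all }\alpha<\delta\text{ and }f\in\F_\alpha\}
\]
is a club.

Let $\delta\in C$ have cofinality greater than $\kappa$, and assume that $p_\delta\notin W$. Choose a continuous $g:P\to[0,1]$ such that $\bar g(p_\delta)=0$ and $\bar g$ is constantly $1$ on $W$. Put $f=g\circ r_\delta$. By \eqref{eq:proj} we have $\bar f(p)=\bar g(p_\delta)=0$, so $f\in\F$. If $a$ is a support of $g$ of size at most $\kappa$, then $a\cap\delta$ is a support of $f$, and it is bounded in $\delta$. Hence $f\in\F_\alpha$ for some $\alpha<\delta$. It follows that $\gamma_f<\delta$, so $\bar r_\delta(y_f)=y_f$. But then
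\[
1=\bar g(y_f)=\bar g(\bar r_\delta(y_f))=\bar f(y_f)<\tfrac12,
\]
which is impossible.
\end{proof}

It remains to prove $(\epsilon)$. The ordinals of cofinality $\kappa^+$ are stationary in $\lambda$. So by $(\delta)$, any two closed subsets of $\beta X$ accumulating at $p$ have some $p_\delta$ with $\delta<\lambda$ in common, and $p_\delta\neq p$ by $(\gamma)$. Thus $p$ is not a butterfly point of $\beta X$, and Remark \ref{rem:butterfly}$(a)$ applies.
\end{proof}

By Remark \ref{rem:lambda}, assumptions $(d)$ and $(e)$ always hold for $\lambda=(2^\kappa)^{++}$. This gives the answer to Logunov's question.

\begin{corollary}\label{cor:example}
There are a crowded, zero-dimensional, locally compact, $\sigma$-compact space $X$ of weight at most $\cc^{++}$ and a point $p\in X^*$ such that $\beta X\setminus\{p\}$ and $X^*\setminus\{p\}$ are normal. Moreover, $X$ is the topological sum of countably many uniform Eberlein compacta.
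\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $B=\omega\times2^\omega$, $h(m,t)=m+1$, $\kappa=\aleph_0$, $\lambda=\cc^{++}$, and any ultrafilter $\U$ on $B$ containing none of the sets $\{m\}\times2^\omega$. The space $X$ is crowded by $(\beta)$. By $(\alpha)$, the part of $X$ lying over $\{m\}\times2^\omega$ is a closed subspace of $2^\omega\times[\lambda]^{\leq m+1}$. It is a uniform Eberlein compactum, since both factors embed in a Hilbert space with its weak topology. The normality of the two spaces follows from $(\epsilon)$ and Remark \ref{rem:butterfly}$(c)$.
\end{proof}

\begin{remark}
$(a)$ If $\cc$ is regular and $\cc>\aleph_1$, then by Theorem \ref{thm:rinot} one may take $\lambda=\cc^+$ in this proof.

$(b)$ In Theorem \ref{thm:main}, every subset of $\beta X\setminus\{p\}$ of size less than $\lambda$ has compact closure in $\beta X\setminus\{p\}$. Indeed, by Claim \ref{claim:bounded} it is contained in one of the compact sets $\{y\in\beta X:\bar r_\gamma(y)=y\}$ with $\gamma<\lambda$, and these omit $p$. In particular $\beta X\setminus\{p\}$ is countably compact, hence collectionwise normal.
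\end{remark}

\section{on $\N(X)$ being large}

We now produce many normality points in one space. First we lift all points of $\beta B\setminus\upsilon B$ at once.

\begin{theorem}\label{thm:global}
Suppose that $B$ is paracompact. Then there are a space $X$ and a perfect surjection $\pi:X\to B$ such that:
\begin{itemize}
\item[$(\alpha)$] $\bar\pi[\N(X)]\supseteq\beta B\setminus\upsilon B$,
\item[$(\beta)$] if $B$ is realcompact, then $\bar\pi[\N(X)]=B^*$,
\item[$(\gamma)$] if $B$ is crowded, then so is $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\kappa=|B|+\aleph_0$, $\lambda=(2^\kappa)^{++}$ and $Z=\beta B\setminus\upsilon B$. For $z\in Z$ choose an ultrafilter on $B$ converging to $z$ and a continuous function from $B$ to $[1,\infty)$ tending to infinity at $z$. Theorem \ref{thm:main} gives a closed set $X_z\subseteq B\times2^\lambda$ and a point $p^z\in\N(X_z)$ over $z$. Regard $X_z$ as a closed subspace of $B\times2^{Z\times\lambda}$, by identifying $(x,I)$ with $(x,\{z\}\times I)$, and let
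\[
X=(B\times\{\emptyset\})\cup\bigcup_{z\in Z}X_z.
\]
For $(z,\alpha)\in Z\times\lambda$, the clopen set $\{(x,I):(z,\alpha)\in I\}$ meets $X$ only in points of $X_z$. These clopen sets cover the complement of $B\times\{\emptyset\}$, so $X$ is closed. Hence the projection $\pi:X\to B$ is a perfect surjection. If $B$ is crowded, then $X$ is a union of crowded subspaces, so it is crowded.

The set $C_z=\{(x,I)\in X:(z,0)\in I\}$ is clopen both in $X$ and in $X_z$, and $p^z$ is in its closure by Theorem \ref{thm:main}$(\gamma)$. By Remark \ref{rem:butterfly}$(b)$ we have $p^z\in\N(C_z)\subseteq\N(X)$, and $\bar\pi(p^z)=z$. This proves $(\alpha)$. Clause $(\beta)$ follows from $(\alpha)$, since $\bar\pi[X^*]\subseteq B^*$ for a perfect map $\pi$.
\end{proof}

To get a dense set of normality points, we replace the isolated points of a scattered example by copies of the space being constructed. The following lemma shows that this does not disturb the points $p_\gamma$.

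\begin{lemma}\label{lem:fibre}
Suppose that:
\begin{itemize}
\item[$(a)$] $X$ is normal and $\varphi:Y\to X$ is a closed continuous surjection,
\item[$(b)$] $F\subseteq X$ is closed and each point of $F$ has exactly one preimage under $\varphi$.
\end{itemize}
Then each point of $\cl_{\beta X}F$ has exactly one preimage under $\bar\varphi$.
\end{lemma}

\begin{proof}
The map $\bar\varphi$ is onto. Assume that $q_0\neq q_1$ are both mapped to $r\in\cl_{\beta X}F$. Choose disjoint closed sets $A_0,A_1\subseteq Y$ with $q_i\in\cl_{\beta Y}A_i$. Then $r$ is in the closure of each of the closed sets $\varphi[A_0]$, $\varphi[A_1]$ and $F$. As $X$ is normal, these three sets have a common point. It has two preimages, contrary to $(b)$.
\end{proof}

\begin{theorem}\label{thm:dense}
There is a crowded compact space $K$ of weight at most $\cc^{++}$ such that $\N(\omega\times K)$ is dense in $(\omega\times K)^*$.
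\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} with $B=\omega\times(\omega+1)$, $h(m,k)=m+1$, $\kappa=\aleph_0$, $\lambda=\cc^{++}$, and a non-principal ultrafilter $\U$ containing $\omega\times\{\omega\}$. We get a space $X$ and points $p_\gamma$, $\gamma\leq\lambda$, all of which are in the closure of the set $F$ of non-isolated points of $X$. The space $X$ is the sum of non-empty compact spaces $X_m$, $m<\omega$, where $X_m$ embeds in $(\omega+1)\times[\lambda]^{\leq m+1}$. Both factors are scattered, so $X$ is scattered.

Let $L=X\cup\{\infty\}$ be the one-point compactification of $X$, and let $E=X\setminus F$. Then $E$ is the set of isolated points of $L$, and it is dense in $L$. Let $K$ be the set of all $k\in L^{E^{<\omega}}$ such that for all $s\in E^{<\omega}$ and $e\in E$,
\[
k(s^\frown e)\neq\infty\ \Longrightarrow\ k(s)=e.
\]
This is a closed subset of the product, so $K$ is compact, and its weight is at most $\lambda$. Define $\psi:K\to L$ by $\psi(k)=k(\emptyset)$. The fibres of $\psi$ are as follows:
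\begin{itemize}
\item If $l\in L\setminus E$, then $\psi^{-1}(l)$ is a single point, which takes the value $\infty$ at all $s\neq\emptyset$.
\item If $e\in E$, then $\psi^{-1}(e)$ is clopen. Its members take the value $\infty$ at all $s\neq\emptyset$ not starting with $e$, and the map $k\mapsto\langle k(e^\frown s):s\in E^{<\omega}\rangle$ is a homeomorphism from $\psi^{-1}(e)$ onto $K$.
\end{itemize}
In particular $\psi$ is onto.

\begin{claim}\label{claim:copies}
Every non-empty open subset of $K$ contains a clopen copy of $K$. In particular $K$ is crowded.
\end{claim}

\begin{proof}
It suffices to consider non-empty sets of the form
\[
O=\{k\in K:k(s)\in O_s\text{ for all }s\in S\},
\]
where $S$ is a finite set of sequences of length less than $n$ and each $O_s$ is open in $L$. We use induction on $n$. If $n=0$, then $O=K$. Let $n>0$. We may assume that $\emptyset\in S$. Pick $k\in O$.

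{\bf Case 1. $k(\emptyset)=e\in E$:} The coordinates not starting with $e$ are constant on $\psi^{-1}(e)$. So the homeomorphism above maps $O\cap\psi^{-1}(e)$ onto a non-empty set of the same form, with $n-1$ in place of $n$, and the induction hypothesis applies.

{\bf Case 2. $k(\emptyset)\notin E$:} Then $\infty\in O_s$ for all non-empty $s\in S$, and $O_\emptyset\cap E$ is infinite. Choose $e\in O_\emptyset\cap E$ which is not the first term of any member of $S$. Then $\psi^{-1}(e)\subseteq O$.
\end{proof}

Let $Y_m=\psi^{-1}[X_m]$ and $Y=\psi^{-1}[X]$. Each $Y_m$ is clopen in $K$, and $Y$ is the topological sum of the spaces $Y_m$.

\begin{claim}\label{claim:lift}
$\N(Y)\neq\emptyset$.
\end{claim}

\begin{proof}
The restriction $\varphi:Y\to X$ of $\psi$ is a perfect surjection, and each point of $F$ has exactly one preimage. By Lemma \ref{lem:fibre}, each $p_\gamma$ has exactly one preimage $q_\gamma$ under $\bar\varphi$, and clearly $q_\gamma\in Y^*$.

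Let $W_0,W_1\subseteq\beta Y$ be closed sets accumulating at $q_\lambda$. Since $q_\lambda$ is the only preimage of $p_\lambda$, the closed sets $\bar\varphi[W_0]$ and $\bar\varphi[W_1]$ accumulate at $p_\lambda$. By Theorem \ref{thm:main}$(\delta)$ both contain $p_\delta$ for some $\delta<\lambda$. Then $q_\delta\in W_0\cap W_1$ and $q_\delta\neq q_\lambda$. So $q_\lambda$ is not a butterfly point of $\beta Y$.
\end{proof}

Now let $T=\omega\times K$, and let $O$ be a non-empty open subset of the compact space $T^*$. Choose a continuous $f:T\to[0,1]$ such that $\bar f$ vanishes at some point of $O$ and is constantly $1$ on $T^*\setminus O$. The open set $V=\{t\in T:f(t)<\frac12\}$ has a point of $T^*$ in its closure, so it meets $\{n\}\times K$ for infinitely many $n$, say for $n_0<n_1<\cdots$. By Claim \ref{claim:copies}, the set $V\cap(\{n_m\}\times K)$ contains a clopen copy of $Y_m$. The union $C$ of these copies is clopen in $T$ and homeomorphic to $Y$. By Claim \ref{claim:lift} and Remark \ref{rem:butterfly}$(b)$, there is $q\in\N(T)\cap\cl_{\beta T}C$. As $\bar f(q)\leq\frac12$, we have $q\in O$.
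\end{proof}

\end{document}
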